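\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{Partitions of Triangle-free Graphs with Prescribed Class Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Clemen and Lidick\'y used flag algebras to show that every large triangle-free graph of even order $n$ splits into two halves which together span at most $n^2/16$ edges. They conjectured that for classes of sizes $\alpha n\geq(1-\alpha)n$ the right bound is asymptotically $\max\{(1-\alpha)^2,\,2\alpha-1\}\,n^2/4$. This was known for $\alpha=1/2$ and $\alpha\geq0.717$.

We prove this bound for $1/2\leq\alpha\leq0.525$ and for $\alpha\geq0.62$. In both ranges it holds for every $n$ without an error term, and we determine the graphs attaining it. The proofs are not computer assisted. We also show that the conjecture is false for $0.5747\leq\alpha<0.6$.
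\end{abstract}

\section{Introduction}

Two old conjectures of Erd\H{o}s~\cite{Erdos} concern sparse parts of an $n$-vertex triangle-free graph. The first, the \emph{Sparse Half Conjecture}, asks for $\lfloor n/2\rfloor$ vertices spanning at most $n^2/50$ edges. The best known bound is $27n^2/1024$, due to Razborov~\cite{Razborov}. The second says that deleting $n^2/25$ edges always suffices to make the graph bipartite. Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS} proved this with $n^2/18+n/2$ in place of $n^2/25$, and Balogh, Clemen and Lidick\'y~\cite{BCLcut} with $n^2/23.5$ for large $n$.

This paper is about 2-partitions whose class sizes are fixed in advance. We write $e(A)$ for the number of edges inside a vertex set $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. An edge lying inside one class of a partition is a \emph{class-edge}. For an $n$-vertex graph $G$ and $1/2\leq\alpha\leq1$ with $\alpha n$ an integer, let
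\[
D_\alpha(G):=\min_{|A|=\alpha n}\bigl(e(A)+e(A^c)\bigr).
\]
The main theorem of~\cite{BCL} settles the balanced case for large graphs.

\begin{theo}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{theo:BCL}
If $n$ is even and sufficiently large, then every $n$-vertex triangle-free graph $G$ satisfies $D_{1/2}(G)\leq n^2/16$, with equality only for $K_{3n/4,\,n/4}$.
\end{theo}

Its proof relies on a computer calculation with flag algebras and on Razborov's bound. Since then, Balogh, Buczek, Grzesik and Kuc~\cite{BBGK} have proved the sharp bound $n^2/9$ for $K_4$-free graphs. Wu~\cite{Wu} has solved the triangle-free problem with the sum $e(A)+e(A^c)$ replaced by an $\ell_p$-norm. Both results concern classes of equal size.

For unequal classes, the following extension of Theorem~\ref{theo:BCL} was proposed in~\cite[Conjecture~1.4]{BCL}. It is modelled on a conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} about $e(A)$ alone; see also Krivelevich~\cite{Krivelevich}.

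\begin{conj}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{conj:BCL}
Fix $1/2\leq\alpha\leq1$. Every $n$-vertex triangle-free graph has a set $A$ of $\lfloor\alpha n\rfloor$ vertices with
\[
e(A)+e(A^c)\leq\max\left\{\frac{(1-\alpha)^2}{4},\ \frac{2\alpha-1}{4}\right\}n^2+o(n^2).
\]
\end{conj}

The first term is the larger one when $\alpha<2-\sqrt2\approx0.586$. Moving one vertex changes the left side by less than $n$, so the rounding of $\alpha n$ is immaterial. Besides $\alpha=1/2$, the conjecture was proved in~\cite{BCL} for $\alpha\geq0.717$, and numerical evidence was reported there for $\alpha$ slightly above $1/2$. We know of no later progress on it.

Our first result extends Theorem~\ref{theo:BCL} to an interval of class sizes and to all $n$.

\begin{theo}\label{theo:low}
Let $1/2\leq\alpha\leq0.525$, let $\alpha n$ be an integer, and let $G$ be an $n$-vertex triangle-free graph. Then
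\[
D_\alpha(G)\leq\frac{(1-\alpha)^2}{4}\,n^2 .
\]
Equality holds if and only if $G$ is complete bipartite with class sizes $(1+\alpha)n/2$ and $(1-\alpha)n/2$.
\end{theo}

When $(1-\alpha)n$ is odd, the integer part of this bound is attained. So Theorem~\ref{theo:low} gives the exact maximum of $D_\alpha(G)$ throughout its range.

At the other end, we lower $0.717$ to $0.62$.

\begin{theo}\label{theo:high}
Let $0.62\leq\alpha\leq1$, let $\alpha n$ be an integer, and let $G$ be an $n$-vertex triangle-free graph. Then
\[
D_\alpha(G)\leq\frac{2\alpha-1}{4}\,n^2 .
\]
Equality holds if and only if $G\cong K_{n/2,\,n/2}$.
\end{theo}

These two theorems cannot be extended to cover all $\alpha$. The obstruction is the \emph{Clebsch graph}, a triangle-free $5$-regular graph on $16$ vertices. A \emph{balanced blow-up} of a graph replaces the vertices by independent sets of equal size and the edges by complete bipartite graphs.

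\begin{theo}\label{theo:clebsch}
Let $G$ be an $n$-vertex balanced blow-up of the Clebsch graph, let $1/2\leq\alpha\leq5/8$, and let $\alpha n$ be an integer. Then
\[
D_\alpha(G)=\frac{3\alpha-1}{16}\,n^2 .
\]
Consequently, Conjecture~\ref{conj:BCL} is false for $\frac{11-\sqrt{41}}{8}<\alpha<\frac35$.
\end{theo}

Here $(11-\sqrt{41})/8=0.5746\ldots$. In particular, the constant $0.62$ in Theorem~\ref{theo:high} cannot be replaced by anything below $0.6$. We do not determine the maximum of $D_\alpha(G)$ for $0.525<\alpha<0.62$.

Our partitions are built from the neighborhood of a vertex or from the two neighborhoods of an edge. Such partitions, and their analysis by counting $4$-cycles, go back to~\cite{EFPS}. Versions with prescribed sizes appear in~\cite{Krivelevich,Razborov,BCL}. Prescribing the sizes creates an extra term when the two ends of the edge have different degrees. The main new step is a choice of partition for which this term has the favorable sign on average. The Clebsch graph has appeared before as a difficult case for both of Erd\H{o}s' conjectures~\cite{Razborov,BCLcut}.

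Section~\ref{sec:conj} discusses what remains open. Theorems~\ref{theo:low}, \ref{theo:high} and~\ref{theo:clebsch} are proved in Sections~\ref{sec:low}, \ref{sec:high} and~\ref{sec:clebsch}, respectively.

\section{Conjectures on related questions}\label{sec:conj}

Theorem~\ref{theo:clebsch} suggests the following repair of Conjecture~\ref{conj:BCL}.

\begin{conj}\label{conj:new}
Let $1/2\leq\alpha\leq1$, let $\alpha n$ be an integer, and let $G$ be an $n$-vertex triangle-free graph. Then
\[
D_\alpha(G)\leq\max\left\{\frac{(1-\alpha)^2}{4},\ \frac{3\alpha-1}{16},\ \frac{2\alpha-1}{4}\right\}n^2 .
\]
\end{conj}

By our three theorems, this holds outside $(0.525,0.62)$ and would be asymptotically sharp for every $\alpha$. The remaining range seems to need new ideas. Near $\alpha=0.5746$ the conjecture implies that deleting $0.0453n^2$ edges makes any triangle-free graph bipartite. The only proof of such a bound that we know is the flag algebra calculation in~\cite{BCLcut}. At $\alpha=3/5$ a proof would have to be tight for both the balanced complete bipartite graph and the Clebsch graph.

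The Clebsch graph also refutes the conjecture in~\cite[Conjecture~2.1]{BCL} that deleting $n^2/121$ edges makes every triangle-free graph $3$-partite. The proof is at the end of Section~\ref{sec:clebsch}.

\begin{prop}\label{prop:three}
Every $3$-partition of an $n$-vertex balanced blow-up of the Clebsch graph has at least $3n^2/256>n^2/121$ class-edges.
\end{prop}

\section{Nearly balanced 2-partition: proof of Theorem~\ref{theo:low}}\label{sec:low}

From now on $V=V(G)$, and we write
\[
\beta:=1-\alpha,\qquad \mu:=2\alpha-1,\qquad d(u):=\frac{\deg(u)}{n},\qquad X_u:=\frac1{n^2}\sum_{w\in N(u)}\deg(w).
\]
In a triangle-free graph $N(u)$ is independent, so $X_un^2$ is the number of edges meeting $N(u)$. We use Mantel's theorem: a triangle-free graph on $b$ vertices has at most $b^2/4$ edges, with equality only for $K_{b/2,\,b/2}$.

We begin with the extremal examples. Let $a=\alpha n$ and $b=\beta n$. Suppose that $A$ has size $a$ and contains $j$ vertices of the class of size $s$ in $K_{s,\,n-s}$. The number of class-edges is then $j(a-j)+(s-j)(b-s+j)$. This is concave in $j$, so its minimum is at an extreme value of $j$. For $s=\lfloor b/2\rfloor$ these values are $0$ and $s$, and for $s=n/2$ they are $n/2-b$ and $n/2$. Hence
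\begin{equation}\label{eq:examples}
D_\alpha\bigl(K_{\lfloor b/2\rfloor,\,n-\lfloor b/2\rfloor}\bigr)=\left\lfloor\frac{b^2}4\right\rfloor
\qquad\text{and}\qquad
D_\alpha\bigl(K_{n/2,\,n/2}\bigr)=\frac{\mu n^2}{4}.
\end{equation}

The upper bound splits according to the maximum degree. For large degree we apply Mantel's theorem, as in~\cite[Lemma~3.3]{BCL}.

\begin{lemma}\label{lem:large}
Let $1/2\leq\alpha<1$, let $\alpha n$ be an integer, and let $G$ be an $n$-vertex triangle-free graph with $\Delta(G)>\alpha n$. Then $D_\alpha(G)\leq\beta^2n^2/4$. Equality is possible only if $G$ is complete bipartite with one class of size $\beta n/2$.
\end{lemma}

\begin{proof}
There is an independent set $I$ with $|I|>a$. For every $a$-subset $A$ of $I$ we have $e(A)+e(A^c)=e(A^c)\leq b^2/4$.

Suppose that $D_\alpha(G)=b^2/4$. Then $A^c$ induces $K_{b/2,\,b/2}$ for every such $A$. Fix one $A$ and a vertex $w\in I\setminus A$, and let $S$ be the class of $G[A^c]$ not containing $w$. For each $w'\in A$, the set $(A^c\setminus\{w\})\cup\{w'\}$ also induces $K_{b/2,\,b/2}$. Since $S$ is an independent set of size $b/2$ in this graph, it is one of the two classes. So $w'$ is adjacent to all of $S$. Thus all edges between $S$ and $V\setminus S$ are present, and any further edge would create a triangle.
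\end{proof}

\begin{lemma}\label{lem:small}
Let $1/2\leq\alpha\leq0.525$, let $\alpha n$ be an integer, and let $G$ be an $n$-vertex triangle-free graph with $\Delta(G)\leq\alpha n$. Then $D_\alpha(G)<\beta^2n^2/4$.
\end{lemma}

Theorem~\ref{theo:low} follows from these two lemmas and~\eqref{eq:examples}. We prove Lemma~\ref{lem:small} after introducing a relaxation that removes all error terms.

\subsection{Fractional partitions}

For $x\colon V\to[-1,1]$, define
\[
\Phi(x):=\frac1{n^2}\sum_{vw\in E(G)}\frac{1+x(v)x(w)}2 .
\]
If $x$ takes only the values $\pm1$, then $\Phi(x)n^2$ is the number of class-edges of the corresponding partition. For real $\alpha\in[1/2,1]$, let $f_G(\alpha)$ be the minimum of $\Phi(x)$ over all $x$ with mean $\mu$. Since $\Phi(-x)=\Phi(x)$, functions with mean $-\mu$ may be used as well. The next lemma is standard; its first part is the pipage rounding of Ageev and Sviridenko~\cite{AS}.

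\begin{lemma}\label{lem:round}
Let $G$ be an $n$-vertex graph and $1/2\leq\alpha\leq1$.
\begin{enumerate}
\item[(i)] The minimum $f_G(\alpha)$ is attained by some $x$ with at most one coordinate in $(-1,1)$.
\item[(ii)] If $\alpha n$ is an integer, then $D_\alpha(G)=f_G(\alpha)n^2$.
\item[(iii)] If $G'$ is a balanced blow-up of $G$, then $f_{G'}(\alpha)=f_G(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimizer with as few coordinates in $(-1,1)$ as possible. Suppose that $x(v)$ and $x(w)$ are two such coordinates. Add $\varepsilon$ to $x(v)$ and subtract $\varepsilon$ from $x(w)$. The mean is unchanged and $\Phi$ is concave in $\varepsilon$. So we can move one of the two coordinates to $\pm1$ without increasing $\Phi$, a contradiction. This proves (i).

If $\alpha n$ is an integer, then $\sum_v x(v)=2\alpha n-n$ has the parity of $n$. This forces the last coordinate to be $\pm1$ too, which gives (ii).

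For (iii), average a function on $V(G')$ over each blown-up vertex. The resulting function on $V(G)$ has the same mean and the same value of $\Phi$, and every function on $V(G)$ arises in this way.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

Here $0\leq\mu\leq0.05$ and $\beta^2/4\geq0.475^2/4>0.056$. Let $\rho:=2e(G)/n^2$. The constant function $x=\mu$ has $\Phi(x)=\rho(1+\mu^2)/4$, which is less than $0.056$ if $\rho\leq0.22$. So we may assume that $\rho>0.22$.

Suppose that some edge $uv$ has $d(u)\geq\beta$ and $d(v)\geq\beta-\mu$. Choose $S\subseteq N(u)$ of size $\beta n$ and $S'\subseteq N(v)$ of size $(\beta-\mu)n$. These sets are disjoint and independent. Take any set $A$ of size $\alpha n$ that contains $S$ and avoids $S'$. Every class-edge meets one of the $2\mu n$ vertices outside $S\cup S'$, so $D_\alpha(G)\leq2\mu\alpha n^2\leq0.0525n^2$. Hence we may also assume that
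\begin{equation}\label{eq:noheavy}
\text{no edge $uv$ has $d(u)\geq\beta$ and $d(v)\geq\beta-\mu$.}
\end{equation}

\paragraph{The partition.}
Let $(u,v)$ be a uniformly random ordered pair of adjacent vertices. Put
\[
\xi:=d(u),\quad\eta:=d(v),\quad\delta:=\xi-\eta,\quad t:=1-\xi-\eta,\quad q:=\frac{e(N(u),N(v))}{n^2}.
\]
The set $R:=V\setminus(N(u)\cup N(v))$ has size $tn$. We have $t>0$, since otherwise $\xi,\eta\geq1-\alpha=\beta$, contrary to~\eqref{eq:noheavy}.

Let $x$ equal $1$ on $N(u)$, $-1$ on $N(v)$, and a constant $\theta$ on $R$. The mean of $x$ is $\pm\mu$ when $\theta$ equals $\theta_\pm:=(\pm\mu-\delta)/t$. Note that
\[
1+\theta_+=\frac{2(\alpha-\xi)}t\qquad\text{and}\qquad1-\theta_+=\frac{2(\beta-\eta)}t .
\]
So $\theta_+\in[-1,1]$ whenever $\eta\leq\beta$. By symmetry, $\theta_-\in[-1,1]$ whenever $\xi\leq\beta$. We choose $\theta$ as follows.
\begin{itemize}
\item If $\delta\geq\mu$, then $\eta\leq\alpha-\mu=\beta$, and we take $\theta=\theta_+$.
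\item If $\delta\leq-\mu$, then $\xi\leq\beta$, and we take $\theta=\theta_-$.
\item If $|\delta|<\mu$, then $\xi,\eta<\beta$ by~\eqref{eq:noheavy}. We take $\theta=\theta_\pm$ with probability $(\mu\pm\delta)/(2\mu)$.
\end{itemize}
In the last case, given $(u,v)$, the variable $t\theta$ has mean $0$ and second moment $\mu^2-\delta^2$. Thus in all cases $\E[\theta\mid u,v]=-\Theta$ and $\E[t^2\theta^2\mid u,v]\leq\kappa$, where
\[
\Theta=\Theta(\xi,\eta):=\frac{\operatorname{sgn}(\delta)\max\{|\delta|-\mu,0\}}{1-\xi-\eta},
\qquad
\kappa:=\max\{\mu^2,(|\delta|-\mu)^2\}.
\]

Since $e(N(u),R)-e(N(v),R)=(X_u-X_v)n^2$, we have
\[
2\Phi(x)=\frac\rho2-q+\theta(X_u-X_v)+\theta^2\,\frac{e(R)}{n^2}.
\]
Mantel's theorem gives $e(R)\leq t^2n^2/4$. Taking expectations, we obtain
\begin{equation}\label{eq:master}
2f_G(\alpha)\leq\frac\rho2-\E[q]-\E\bigl[\Theta\cdot(X_u-X_v)\bigr]+\frac{\E[\kappa]}4 .
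\end{equation}
We bound the three expectations in turn. Let $s:=\E[\xi]=\E[\eta]$, so that $\sum_w\deg(w)^2=\rho sn^3$.

\paragraph{The first expectation.}
For vertices $w,w'$, not necessarily distinct, let $c(w,w')$ be the number of their common neighbors. The sum of $e(N(u),N(v))$ over all $\rho n^2$ ordered adjacent pairs counts the closed walks of length four. It therefore equals $\sum_{w,w'}c(w,w')^2$. Moreover, $\sum_{w,w'}c(w,w')=\rho sn^3$, and $c$ vanishes on adjacent pairs. The Cauchy--Schwarz inequality over the other $(1-\rho)n^2$ ordered pairs yields
\begin{equation}\label{eq:first}
\E[q]\geq\frac1{\rho n^4}\cdot\frac{(\rho sn^3)^2}{(1-\rho)n^2}=\frac{\rho s^2}{1-\rho}.
\end{equation}

\paragraph{The second expectation.}
For fixed $\xi\leq\alpha$, the function $\Theta(\xi,\eta)$ is non-increasing in $\eta\in[0,1-\xi)$. Indeed, it is continuous, and
\[
\Theta(\xi,\eta)=
\begin{cases}
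1-2(\alpha-\xi)/(1-\xi-\eta)&\text{if }\eta\leq\xi-\mu,\\
0&\text{if }|\xi-\eta|\leq\mu,\\
-(\eta-\xi-\mu)/(1-\xi-\eta)&\text{if }\eta\geq\xi+\mu.
\end{cases}
\]
Given $u$, the vertex $v$ is uniform in $N(u)$, so $X_u=\xi\,\E[\eta\mid u]$. Since $\eta$ and $\Theta$ are oppositely ordered, Chebyshev's sum inequality gives
\[
\E[\Theta X_u\mid u]=\xi\,\E[\eta\mid u]\,\E[\Theta\mid u]\geq\E[\xi\eta\,\Theta\mid u].
\]
Exchanging $u$ and $v$ preserves the distribution and changes the sign of $\Theta$. Hence
\begin{equation}\label{eq:second}
\E\bigl[\Theta\cdot(X_u-X_v)\bigr]=2\,\E[\Theta X_u]\geq2\,\E[\xi\eta\,\Theta]=0 .
\end{equation}

\paragraph{The third expectation.}
Write $z:=|\delta|\leq\alpha$, and recall that $\beta^2/2=(1-\mu)^2/8$. Both of the functions
\[
y\mapsto\frac{y^2}4-\frac{(1-y)^2}8\qquad\text{and}\qquad y\mapsto\frac{(z-y)^2}4-\frac{(1-y)^2}8
\]
are non-decreasing for $y\geq\mu$. For the second, the derivative is $(1+y-2z)/4\geq(\alpha-z)/2\geq0$. Comparing $y=\mu$ with $y=0.05$, we get
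\[
\frac\kappa4-\frac{\beta^2}2\leq\frac{\max\{0,\,z(z-0.1)\}}4-0.1121875 .
\]
Next, $\xi+\eta\leq2\alpha-z\leq1.05-z$. Also $(z-0.1)(1.05-z)\leq0.51z$, because the difference of the two sides is $(z-0.32)^2+0.0026$. Therefore
\[
\frac{\max\{0,\,z(z-0.1)\}}4\leq0.255\cdot\frac{z^2}{2(\xi+\eta)}=0.255\left(\frac{\xi+\eta}2-h\right),
\qquad\text{where }h:=\frac{2\xi\eta}{\xi+\eta}.
\]
Each non-isolated vertex contributes exactly $1/(\rho n)$ to $\E[1/\xi]$. So $\E[1/h]=\E[1/\xi]\leq1/\rho$, and Jensen's inequality gives $\E[h]\geq\rho$. It follows that $s\geq\rho$ and
\begin{equation}\label{eq:third}
\frac{\E[\kappa]}4-\frac{\beta^2}2<0.255(s-\rho)-0.112 .
\end{equation}

\paragraph{Conclusion.}
Substituting \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} into \eqref{eq:master} gives
\[
2f_G(\alpha)-\frac{\beta^2}2<g(\rho,s)-0.112,\qquad\text{where }\ g(\rho,s):=\frac\rho2-\frac{\rho s^2}{1-\rho}+0.255(s-\rho).
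\]
By Lemma~\ref{lem:round}(ii), it remains to show that $g(\rho,s)\leq0.112$.

If $0.22<\rho\leq0.3$, then maximizing over all real $s$ gives
\[
g(\rho,s)\leq0.245\rho+\frac{0.255^2(1-\rho)}{4\rho}.
\]
The right side is convex in $\rho$, and it is less than $0.1116$ at both $\rho=0.22$ and $\rho=0.3$.

If $\rho>0.3$, then $2\rho^2/(1-\rho)>0.255$, so $g$ is decreasing in $s$ for $s\geq\rho$. Thus $g(\rho,s)\leq g(\rho,\rho)$, and
\begin{align*}
(1-\rho)\bigl(0.112-g(\rho,\rho)\bigr)&=\rho^3+0.5\rho^2-0.612\rho+0.112\\
&=(\rho-0.315)^2(\rho+1.13)+0.000675\rho-0.00012425>0 .
\end{align*}
This proves Lemma~\ref{lem:small}.\qed

\section{Unbalanced 2-partition: proof of Theorem~\ref{theo:high}}\label{sec:high}

We first treat $\alpha=0.62$, using the neighborhood of one well-chosen vertex. Larger values of $\alpha$ then follow by interpolation.

\begin{lemma}\label{lem:62}
Let $G$ be an $n$-vertex triangle-free graph with $e(G)<n^2/4$. Then $f_G(0.62)<0.06$.
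\end{lemma}

\begin{proof}
In this proof $\alpha=0.62$, $\beta=0.38$ and $\mu=0.24$. By Lemma~\ref{lem:round}(iii) we may assume that $\alpha n$ is an integer. If $\Delta(G)>\alpha n$, then Lemma~\ref{lem:large} gives $f_G(\alpha)\leq0.0361$. So assume that $\Delta(G)\leq\alpha n$.

Let $m:=e(G)/n^2<1/4$, $m_0:=\alpha/4=0.155$ and $\ell:=\min\{4m,\alpha\}$. Over all vertices $u$, the average of $X_u$ equals the average of $d(u)^2$, and the average of $d(u)$ is $2m$. Hence some vertex $u$ satisfies
\[
X\geq d^2-\ell(d-2m),\qquad\text{where }d:=d(u)\text{ and }X:=X_u.
\]
In particular,
\begin{align}
X&\geq d^2-4md+8m^2&&\text{if }m\leq m_0,\label{eq:sparse}\\
X&\geq d^2-\alpha d+2\alpha m&&\text{if }m\geq m_0\text{ or }d\geq2m.\label{eq:dense}
\end{align}
The two right sides agree at $m=m_0$. Let $Y:=m-X=e(V\setminus N(u))/n^2$. In each of the following cases we define a function $x$ with mean $\mu$ and show that $\Phi(x)<0.06$.

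\medskip
\noindent\underline{Case 1: $d\geq1/2$.}
Put $p:=(\alpha-d)/(1-d)\in[0,\mu]$. Let $x$ equal $1$ on $N(u)$ and $2p-1$ elsewhere. Then
\[
\Phi(x)=pX+(1-2p+2p^2)Y\leq\mu X+Y.
\]
If $Y=0$, this is at most $\mu m<0.06$. Suppose that $Y>0$. Since $d\geq2m$, inequality~\eqref{eq:dense} applies, and it can be written as $\mu X+2\alpha Y\leq d(\alpha-d)$. Thus $\Phi(x)<d(\alpha-d)\leq\frac12(\alpha-\frac12)=0.06$.

\medskip
\noindent\underline{Case 2: $\beta\leq d<1/2$.}
Let $x$ equal $1-2\beta/d$ on $N(u)$ and $1$ elsewhere. Then $\Phi(x)=m-\beta X/d$. If $m\leq m_0$, then~\eqref{eq:sparse} and the AM--GM inequality give
\[
\Phi(x)\leq m-\beta\left(d+\frac{8m^2}d-4m\right)\leq m\bigl(1-(4\sqrt2-4)\beta\bigr)<0.058 .
\]
If $m>m_0$, then~\eqref{eq:dense} gives $\Phi(x)\leq L(m)$, where $L(y):=y-\beta(d-\alpha+2\alpha y/d)$ is affine in $y$. The previous calculation shows that $L(m_0)<0.058$. Since $d+\alpha/(2d)$ is decreasing on $(0,1/2]$,
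\[
L(1/4)=\frac14+\alpha\beta-\beta\left(d+\frac\alpha{2d}\right)\leq\frac14-\frac\beta2=0.06 .
\]
As $m_0<m<1/4$, we conclude that $L(m)<0.06$.

\medskip
\noindent\underline{Case 3: $d<\beta$.}
Put $\tau:=(d+\mu)/(1-d)\in[0.24,1)$ and $k:=\tau(1+\tau)$, so that $dk=\tau(\tau-0.24)$. Let $x$ equal $-1$ on $N(u)$ and $\tau$ elsewhere. Then
\[
2\Phi(x)=(1-\tau)X+(1+\tau^2)Y=(1+\tau^2)m-kX .
\]
We claim that, for every real $y$,
\begin{equation}\label{eq:quadratic}
(1+\tau^2)y-k(d^2-4yd+8y^2)<0.12 .
\end{equation}
The maximum of the left side over $y$ is
\[
\frac{(1+\tau^2+4dk)^2-32(dk)^2}{32k}=0.12-\frac{P(\tau)}{32k},
\]
where
\begin{align*}
P(\tau)&=7\tau^4-5.76\tau^3-5.2384\tau^2+5.76\tau-1\\
&=(\tau-0.24)\bigl[(\tau-0.77)^2(7\tau+6.7)+0.295346-0.0499\tau\bigr]+0.02426624 .
\end{align*}
The last expression is positive on $[0.24,1]$, which proves~\eqref{eq:quadratic}. By~\eqref{eq:sparse}, this settles the case $m\leq m_0$.

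Now let $m>m_0$. By~\eqref{eq:dense} we have $\Phi(x)\leq M(m)$, where
\[
M(y):=\tfrac12\bigl[(1+\tau^2)y-k(d^2-\alpha d+2\alpha y)\bigr]
\]
is affine in $y$. Since $\Delta(G)\leq\alpha n$, we have $X\leq\alpha d$. Together with~\eqref{eq:dense}, this gives $m\leq m_1:=d-d^2/(2\alpha)$. By~\eqref{eq:quadratic} we have $M(m_0)<0.06$, so it suffices to prove that $M(m_1)<0.06$.

Put $p:=(1-\tau)/2\in(0,\beta]$, so that $d=(\beta-p)/(1-p)$. Note that $d^2-\alpha d+2\alpha m_1=\alpha d$ and
\[
m_1-\alpha d=\beta d-\frac{d^2}{2\alpha}\leq\frac{\alpha\beta^2}2<0.045 .
\]
Therefore
\begin{align*}
M(m_1)&=p\alpha d+(1-2p+2p^2)(m_1-\alpha d)\leq\frac{0.62\,p\,(0.38-p)}{1-p}+0.045(1-2p+2p^2)\\
&=0.06-\frac{0.09p^3+0.44p^2-0.1606p+0.015}{1-p}.
\end{align*}
The last numerator is positive because $0.1606^2<4\cdot0.44\cdot0.015$. Hence $M(m_1)<0.06$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:high}]
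If $e(G)=n^2/4$, then $G\cong K_{n/2,\,n/2}$, and equality holds by~\eqref{eq:examples}. Otherwise, Lemma~\ref{lem:62} gives a function $x$ with mean $0.24$ and $\Phi(x)<0.06$. Choose $\lambda\in[0,1]$ with $0.24(1-\lambda)+\lambda=2\alpha-1$, and let $x':=(1-\lambda)x+\lambda$. For any two vertices $v$ and $w$,
\[
x'(v)x'(w)=(1-\lambda)x(v)x(w)+\lambda-\lambda(1-\lambda)(1-x(v))(1-x(w))\leq(1-\lambda)x(v)x(w)+\lambda .
\]
Since $x'$ has mean $2\alpha-1$, it follows that
\[
f_G(\alpha)\leq\Phi(x')\leq(1-\lambda)\Phi(x)+\lambda\,\frac{e(G)}{n^2}<0.06(1-\lambda)+\frac\lambda4=\frac{2\alpha-1}4 .
\]
Lemma~\ref{lem:round}(ii) completes the proof.
\end{proof}

\section{The Clebsch graph: proof of Theorem~\ref{theo:clebsch}}\label{sec:clebsch}

The vertices of the Clebsch graph $C$ are the $16$ subsets of $[5]$ of even size. Two of them are adjacent if their symmetric difference has size $4$. So $C$ is $5$-regular and has $40$ edges. Permutations of $[5]$ are automorphisms, and so is taking the symmetric difference with a fixed even set.

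The symmetric difference of $[5]\setminus\{i\}$ and $[5]\setminus\{j\}$ is $\{i,j\}$ for $i\neq j$. Hence $C$ is triangle-free, and two distinct non-adjacent vertices have exactly two common neighbors.

\begin{lemma}\label{lem:clebsch}
Every set $B\subseteq V(C)$ with $|B|\geq6$ spans at least $|B|-4$ edges.
\end{lemma}

\begin{proof}
Suppose that a set $B$ of size $6$ spans at most one edge. Then $C[B]$ has two isolated vertices, and by symmetry we may take them to be $\emptyset$ and $\{1,2\}$. The other four vertices of $B$ are among the six sets $\{i,j\}$ with $i\in\{1,2\}$ and $j\in\{3,4,5\}$. These six sets induce a $6$-cycle, and any four vertices of a $6$-cycle span at least two edges. This is a contradiction.

For $|B|>6$, delete an endpoint of an edge of $C[B]$ and use induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:clebsch}]
By Lemma~\ref{lem:round}, it suffices to show that $f_C(\alpha)=(3\alpha-1)/16$. Put $b:=16(1-\alpha)\in[6,8]$. For $B\subseteq V(C)$, let $x_B$ equal $-1$ on $B$ and $1$ elsewhere. If $|B|\geq6$, then Lemma~\ref{lem:clebsch} gives
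\begin{equation}\label{eq:clebsch}
256\,\Phi(x_B)=e(B)+e(B^c)=40-5|B|+2e(B)\geq32-3|B| .
\end{equation}
By Lemma~\ref{lem:round}(i), some minimizer has the form $(1-\lambda)x_B+\lambda x_{B\cup\{w\}}$ with $w\notin B$, $|B|=\lfloor b\rfloor\geq6$ and $\lambda=b-\lfloor b\rfloor$. Since $\Phi$ is affine in each single coordinate, \eqref{eq:clebsch} yields
\[
256f_C(\alpha)\geq32-3b=16(3\alpha-1).
\]
For the reverse inequality, note that the eight even subsets of $[4]$ induce a matching with four edges. Deleting endpoints of distinct edges gives nested sets of sizes $8$, $7$ and $6$ that attain equality in~\eqref{eq:clebsch}. Interpolating between two consecutive ones gives $256f_C(\alpha)\leq32-3b$.

Finally, $(3\alpha-1)/16>(2\alpha-1)/4$ exactly when $\alpha<3/5$. Also $(3\alpha-1)/16>(1-\alpha)^2/4$ exactly when $4\alpha^2-11\alpha+5<0$, which for $\alpha\leq1$ means $\alpha>(11-\sqrt{41})/8$. So large blow-ups of $C$ violate Conjecture~\ref{conj:BCL} throughout the stated interval.
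\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Choosing one random vertex from each blown-up class shows that it suffices to find three class-edges in every $3$-partition of $C$. Suppose that $V_1\cup V_2\cup V_3$ has at most two. By Lemma~\ref{lem:clebsch}, we may assume that $|V_1|=6$, that $e(V_1)=2$, and that $V_2$ and $V_3$ are independent sets of size $5$. Summing degrees over each class gives $e(V_1,V_2)=13$.

By symmetry we may assume that $\emptyset\in V_2$. The other four members of $V_2$ are pairwise intersecting $2$-sets, so they share an element $i$. Thus $V_2=N(u)$ for $u=[5]\setminus\{i\}$. Every vertex outside $V_2\cup\{u\}$ has exactly two neighbors in $V_2$. Hence $e(V_1,V_2)$ is $12$ or $15$, a contradiction.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: a new method of constructing algorithms with proven performance guarantee.
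\emph{J. Comb. Optim.}, 8:307--328, 2004.

\bibitem{BBGK}
J.~Balogh, I.~Buczek, A.~Grzesik, and P.~Kuc.
Balanced bipartite distance of $K_4$-free graphs.
arXiv:2605.05346, 2026.

\bibitem{BCLcut}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y.
Max cuts in triangle-free graphs.
\emph{Trends in Mathematics (Extended Abstracts EuroComb 2021)}, 14:509--514, 2021.

\bibitem{BCL}
J.~Balogh, F.~C. Clemen, and B.~Lidick\'y.
10 problems for partitions of triangle-free graphs.
\emph{European J. Combin.}, 121:103841, 2024.
Statements are cited as they appear in arXiv:2203.15764.

\bibitem{Erdos}
P.~Erd\H{o}s.
Problems and results in graph theory and combinatorial analysis.
In \emph{Proceedings of the Fifth British Combinatorial Conference}, Congressus Numerantium XV, pages 169--192, 1976.

\bibitem{EFPS}
P.~Erd\H{o}s, R.~Faudree, J.~Pach, and J.~Spencer.
How to make a graph bipartite.
\emph{J. Combin. Theory Ser. B}, 45(1):86--98, 1988.

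\bibitem{EFRS}
P.~Erd\H{o}s, R.~J. Faudree, C.~C. Rousseau, and R.~H. Schelp.
A local density condition for triangles.
\emph{Discrete Math.}, 127:153--161, 1994.

\bibitem{Krivelevich}
M.~Krivelevich.
On the edge distribution in triangle-free graphs.
\emph{J. Combin. Theory Ser. B}, 63(2):245--260, 1995.

\bibitem{Razborov}
A.~A. Razborov.
More about sparse halves in triangle-free graphs.
arXiv:2104.09406, 2021.

\bibitem{Wu}
S.~Wu.
Exact extremizers for $\ell_p$-judicious bisections of triangle-free graphs.
arXiv:2610.25902, 2026.

\end{thebibliography}

\end{document}
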